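\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Property}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Sig}[1]{\Sigma_{#1}^p}
\newcommand{\F}{\mathcal F}
\newcommand{\problem}[3]{\begin{center}\fbox{\begin{minipage}{0.9\textwidth}
\textbf{#1}\\ \textsc{instance}: #2\\ \textsc{question}: #3\end{minipage}}\end{center}}

\title{Completeness of fortification-interdiction games\\ with unit data and any number of rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a fortification-interdiction game, a defender and an attacker take turns protecting and destroying the elements of a system, which the defender then operates. Boggio Tomasaz, Carvalho, Cordone and Hosteins proved that the unit-cost knapsack game with $m$ rounds is $\Sig{m+1}$-complete. For flows, shortest paths and power grids they treated two rounds, in the last two cases with large attack costs. We determine the complexity of all four games for every $m$, with unit costs and without large numbers. The game is $\Sig m$-complete for knapsack with unary data, for shortest paths with unit lengths, for power grids with unit demands and, when $m\ge2$, for maximum flow with unit capacities. For $s$--$t$ connectivity it is $\Sig{m-1}$-complete. All these games are PSPACE-complete when $m$ is part of the input. For directed shortest paths, every constant inapproximability factor for one round carries over, up to an arbitrarily small loss, to level $m$ for $m$ rounds. We also show that the Multi-level Critical Node Problem with unit weights is $\Sig2$-complete on trees.
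\end{abstract}

\section{Introduction}

Interdiction problems ask how much damage an attacker with limited resources can do to a system, for instance to the maximum flow of a network~\cite{Wood}. Fortification lets the defender make some elements immune beforehand. The resulting games have been studied computationally for shortest paths and knapsacks~\cite{Leitner,Lozano} and for power grids~\cite{Wu}. The instances solved usually have unit costs, so that each budget bounds a number of elements.

Boggio Tomasaz, Carvalho, Cordone and Hosteins~\cite{BCCH} placed several of these games in the polynomial hierarchy. They proved that the unit-cost knapsack game with $m$ rounds is $\Sig{m+1}$-complete. For two rounds they proved $\Sig2$-completeness of the unit-cost max-flow game, with non-unit capacities, and of the shortest path and power grid games, with attack costs written in binary. Their conclusion asks, among other things:
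\begin{enumerate}
\item whether some restriction on weights or profits lowers the complexity of the knapsack game without making it polynomial;
\item what happens to the shortest path and power grid games with unit attack costs;
\item what happens to the unit-weight Multi-level Critical Node Problem~\cite{Baggio,Nabli} on special graphs such as trees.
\end{enumerate}

General theorems have appeared since. Gr\"une and Wulf~\cite{GW} proved $\Sig2$-completeness of one-round unit-cost interdiction for many NP-complete problems, including Subset Sum. Gr\"une, Johannes, Orlin and Wulf~\cite{GJOW} proved completeness at every level, and for PSPACE, for protection-interdiction games over a large class of NP-complete problems. These theorems need an NP-complete lowest level, so they do not apply to paths, flows or unary knapsacks.

For a polynomial lowest level, the other results closest to ours concern NP. One-round interdiction is NP-complete for unary knapsack~\cite{Caprara}. For shortest paths it is NP-hard to approximate within any factor below~2~\cite{Khachiyan}, and within any constant under the Unique Games Conjecture~\cite{Lee}. Protecting edges against small $s$--$t$ cuts is NP-hard~\cite{GKMS}. With unit capacities, it is NP-hard to check whether a given fortification guarantees a given flow~\cite{HLMZ}.

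\paragraph{Paper contributions.}
We answer the three questions above and classify the games for every number $m$ of rounds. All fortification and attack costs in our results equal~1.

\begin{center}\small
\begin{tabular}{llll}
\toprule
Game & Result in \cite{BCCH} & Our instances & Complete for\\
\midrule
Knapsack, binary & all $m$ & profits equal weights & $\Sig{m+1}$\\
Knapsack, unary & none & profits equal weights & $\Sig m$\\
Connectivity, $m\ge2$ & none & directed or undirected & $\Sig{m-1}$\\
Max-flow, $m\ge2$ & $m=2$, non-unit capacities & unit capacities & $\Sig m$\\
Shortest path & $m=2$, binary attack costs & unit lengths & $\Sig m$\\
Power grid & $m=2$, binary attack costs & unit demands & $\Sig m$\\
Critical node & $\Sig3$ on general graphs & trees & $\Sig2$\\
\bottomrule
\end{tabular}
\end{center}

The first six games are PSPACE-complete when $m$ is part of the input. The flow and path results hold for directed and for undirected simple graphs. The shortest path game remains $\Sig m$-hard to approximate within any factor below~2 on digraphs, and within any constant under the Unique Games Conjecture. The first row is a small refinement, close to the Subset Sum results of~\cite{GJOW,GW}; the contribution lies in the other rows.

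\paragraph{Paper organisation.}
Section~\ref{sec:tools} deals with the alternation of rounds once for all games. Sections~\ref{sec:kp}, \ref{sec:flow}, \ref{sec:sp} and~\ref{sec:mcn} treat knapsacks, flows, shortest paths and critical nodes. Power grids are treated in Appendix~\ref{sec:grid}.

\section{Multi-level games with unit costs}\label{sec:tools}

All our games except that of Section~\ref{sec:mcn} follow the rules of the multi-level knapsack game of~\cite{BCCH}. There is a set $E$ of elements and there are positive budgets $b_1,\dots,b_m$, indexed in order of play. The players alternate, and round $m$ belongs to the attacker. In round $j$ the player to move claims at most $b_j$ unclaimed elements. At the end the attacker's elements are deleted, and a test on what survives determines the winner. We always ask whether the player who moves first has a winning strategy. If the test takes polynomial time, this question is in $\Sig m$ for fixed $m$, and in PSPACE in general.

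We reduce from sentences $\exists x_1\forall x_2\exists x_3\cdots\varphi(x_1,\dots,x_d)$, where $x_j\in\{0,1\}^n$ and $\varphi$ is a Boolean circuit. Deciding their truth is $\Sig d$-complete for fixed $d$, and PSPACE-complete when $d$ is part of the input~\cite{Stockmeyer,Wrathall}.

We identify sets with their incidence vectors. For a circuit $C$, we call $\{A\subseteq P:\exists y\ C(A,y)\}$ an \emph{$\exists$-family} over $P$, and $\{A\subseteq P:\exists y\,\forall z\ C(A,y,z)\}$ an \emph{$\exists\forall$-family}. In the second case, let $Z$ consist of $P$ and the coordinates of $y$, and call $\alpha\subseteq Z$ \emph{good} if $C(\alpha,z)$ holds for all $z$. The family is then $\{\alpha\cap P:\alpha\text{ good}\}$.

\subsection{From circuits to vertex covers}

The first lemma records properties of the textbook reduction to Vertex Cover~\cite{GJ}. A \emph{$k$-cover} is a vertex cover with exactly $k$ vertices.

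\begin{lem}\label{lem:vc}
Given an $\exists$-family $\mathcal G$ over a set $Z$, one can construct in polynomial time a properly 3-coloured graph $H$ with $N$ vertices and an integer $k>|Z|$, with $N\ge k+|Z|+2$, such that:
\begin{enumerate}
\item[(i)] every vertex cover has at least $k$ vertices;
\item[(ii)] each $z\in Z$ is a vertex with a partner $\bar z$, and every $k$-cover contains exactly one of the two;
\item[(iii)] the sets $S\cap Z$, for $S$ a $k$-cover, are exactly the members of $\mathcal G$.
\end{enumerate}
\end{lem}
\begin{proof}
Write the circuit with AND and NOT gates, using at least one gate. Introduce a variable for each input and each gate. Express $g=a\wedge b$ by the clauses $\bar g\vee a$, $\bar g\vee b$, $g\vee\bar a\vee\bar b$, and $g=\neg a$ by $g\vee a$, $\bar g\vee\bar a$. Add a unit clause for the output.

For each variable create two adjacent vertices, its literals. For each clause $c$ create a clique on its $|c|$ literal occurrences, and join each occurrence to its literal. Let $k$ be the number of variables plus $\sum_c(|c|-1)$. A cover contains at least one literal per variable and at least $|c|-1$ vertices of each clique. A $k$-cover meets these bounds exactly, and the occurrence it omits from a clique forces that literal into the cover. So the literal sets of $k$-covers are exactly the satisfying assignments. This gives (i)--(iii). The difference $N-k$ is the number of variables and clauses.

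Give positive literals colour 1 and negative literals colour 2. Colour the occurrences in $g\vee\bar a\vee\bar b$ with $2,1,3$. In a shorter clause, give the first occurrence colour 3 and the second, if any, the colour in $\{1,2\}$ that its literal does not have.
\end{proof}

\subsection{From one round to many}

Consider more generally an $r$-round claiming game on $E$. Call the player who moves last the \emph{builder} and the other the \emph{blocker}. A \emph{rule} determines the winner from their final sets $X$ and $Y$, respectively. A rule and an integer $W>|P|$ \emph{realise} a family $\F$ over $P\subseteq E$ if the following hold for every $Y\subseteq E$ with $|Y|\le|P|$.
\begin{itemize}
\item[(R1)] If $X\subseteq E\setminus Y$, $|X|\le W$ and the builder wins $(X,Y)$, then $X\cap P\in\F$.
\item[(R2)] If $A\in\F$ and $A\cap Y=\emptyset$, then the builder wins $(X,Y)$ for some $X$ with $A\subseteq X\subseteq E\setminus Y$ and $|X|\le W$.
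\end{itemize}

The next proof ranks blocks of elements lexicographically, so that the first player to deviate loses. This adapts the hierarchy of profits in~\cite[Appendix A]{BCCH}. Here the ranking is placed inside a circuit, so it needs no large numbers.

\begin{lem}\label{lem:rounds}
Suppose that every upward closed $\exists$-family (respectively, $\exists\forall$-family) can be realised in polynomial time by a rule from some class. Then the $r$-round game for this class is $\Sig r$-hard (respectively, $\Sig{r+1}$-hard) for every fixed $r\ge1$, and PSPACE-hard when $r$ is part of the input. The budgets used depend only on the sentence and on $W$. They sum to $W$ for the builder and to at most $|P|$ for the blocker.
\end{lem}
\begin{proof}
Take a sentence with $r$ (respectively, $r+1$) blocks. Let $\psi=\varphi$ if the builder moves first, and $\psi=\neg\varphi$ otherwise. Let $\Phi(x_1,\dots,x_{r-1})$ be $\exists x_r\,\psi$ (respectively, $\exists x_r\forall x_{r+1}\,\psi$). In the \emph{formula game}, the player of round $j<r$ chooses $x_j$, and the builder wins if $\Phi$ holds. The first player wins this game exactly when the sentence is true.

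Let $P$ be the union of disjoint blocks $P_1,\dots,P_{r-1}$ of $2n$ elements each. For $A\subseteq P$, let $x_j(A)$ be the incidence vector of $A$ on the first $n$ elements of $P_j$. Every vector of $\{0,1\}^n$ arises from an $n$-subset of $P_j$. Put $A$ in $\F$ if the vector $(|A\cap P_1|,\dots,|A\cap P_{r-1}|)$
\begin{itemize}
\item is lexicographically larger than $(n,\dots,n)$, or
\item equals $(n,\dots,n)$, and $\Phi(x_1(A),\dots,x_{r-1}(A))$ holds.
\end{itemize}
This is an upward closed family of the required type. Realise it with some $W$. Before round $r$, use the budgets $n,2n,\dots,2n$, whose sum is at most $|P|$. Let $\beta$ be the builder's share of this sum, and set $b_r=W-\beta\ge1$.

Call round $j<r$ \emph{regular} if its player claims all free elements of $P_{j-1}$ (none for $j=1$) and exactly $n$ elements of $P_j$. While play is regular, such a move uses the whole budget. It fixes the builder's half of $P_j$, and hence $x_j$, at the mover's choice.

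Suppose round $j$ is the first irregular one. Then its player either leaves an element of $P_{j-1}$ free, or takes all $n$ free ones and fewer than $n$ elements of $P_j$. If $j+1<r$, the opponent can \emph{punish}: in the first case by taking that free element, in the second by taking $n+1$ elements of $P_j$. The opponent then holds a strict majority of one block, and all earlier blocks are fully claimed and evenly split.

Assume that the blocker wins the formula game. The blocker plays regularly according to a winning strategy and punishes the first irregular move. This is possible because the builder's rounds before $r$ satisfy $j\le r-2$. After a punishment, the count vector of $X\cap P$ is lexicographically smaller than $(n,\dots,n)$. Without one, $X\cap P\subseteq P\setminus Y\notin\F$. In both cases $X\cap P\notin\F$, and the blocker wins by (R1).

Assume that the builder wins the formula game. The builder plays in the same way and, during and after a punishment, spends every budget before round $r$ in full on elements of $P$. There are always enough free ones. At the start of round $r$, let $A=P\setminus Y$. Then $A\in\F$, by the winning strategy if play was regular, and by the lexicographic condition otherwise. This includes a first irregular move in round $r-1$, which leaves the blocker short in the block concerned. The builder holds exactly $\beta$ elements, all in $A$. The set $X$ of (R2) therefore requires at most $W-\beta=b_r$ further elements.
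\end{proof}

To make elements outside $P$ immune to the blocker we duplicate them, as in the invulnerability gadgets of~\cite{GW}. For a vertex $v$ of a graph given by Lemma~\ref{lem:vc}, set
\[
q_v=1\ \text{ if } v\in P,\qquad q_v=|P|+1\ \text{ otherwise}.
\]
In our constructions $v$ \emph{owns} $q_v$ elements, and no element has two owners. A vertex of $P$ is identified with the element it owns.

\begin{prop}\label{prop:own}
Let $\F$ be an upward closed $\exists$-family over $P$, and let $(H,k)$ be given by Lemma~\ref{lem:vc}. Suppose that, whenever $|X|\le k$ and $|Y|\le|P|$, the builder wins if and only if the owners of the elements of $X$ form a vertex cover. Then the rule realises $\F$ with $W=k$.
\end{prop}
\begin{proof}
If the builder wins, the owners form a $k$-cover $S$ and $X\cap P=S\cap P\in\F$. For (R2), take a $k$-cover $S$ with $S\cap P=A$, and choose for each vertex of $S$ an element outside $Y$ that it owns.
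\end{proof}

\section{The Multi-level Interdiction Knapsack Problem}\label{sec:kp}

\problem{Unitary Multi-level Interdiction Knapsack (UMIK)}
{Items with positive integer weights and profits, a capacity $T$, a goal $\bar K$ and budgets $b_1,\dots,b_m$. The defender wins if some set of surviving items has weight at most $T$ and profit at least $\bar K$.}
{Does the first player have a winning strategy?}

In our instances profits equal weights and $\bar K=T$, so the defender needs a set of weight exactly $T$. We describe weights and $T$ as non-negative integer vectors. They are read as numbers in a base larger than every coordinate of $T$ and of the sum of all weights, so no carries occur.

The idea of matching an edge item with the items of its endpoints comes from the unary reduction of~\cite{Caprara}. We also need to split a vertex into many items, all of which are required.

\begin{lem}\label{lem:items}
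Let $H$ be a properly 3-coloured graph on $\{1,\dots,N\}$. Give each vertex $v$ a number $q_v\ge1$ of items, and each edge at least one item. One can compute weights and a target $T$, bounded by a polynomial in the number of items, such that a set has weight $T$ if and only if it consists of one item of some edge $uv$ and all the items of $u$ and $v$.
\end{lem}
\begin{proof}
Use ten coordinates: three for each colour, and a last one. An item of $v$ has weight $a_v$, equal to $(1,v,v^2)$ on the coordinates of its colour and to 0 elsewhere. Let $T=(\Theta,\dots,\Theta,1)$ with $\Theta=N^2\max_vq_v$. An item of the edge $uv$ has weight $T-q_ua_u-q_va_v\ge0$. The base is polynomial and there are ten digits, so all numbers are polynomial.

The sets described have weight $T$. Conversely, by the last coordinate, a set of weight $T$ contains exactly one edge item, say of $uv$. Its vertex items then sum to $q_ua_u+q_va_v$. None has the third colour. Those with the colour of $u$ have owners $i_1,\dots,i_{q_u}$ with $\sum i_j=q_uu$ and $\sum i_j^2=q_uu^2$. Hence $\sum(i_j-u)^2=0$, and they are the items of $u$. The same holds for $v$.
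\end{proof}

\begin{thm}\label{thm:kp}
For every fixed $m\ge1$, UMIK is $\Sig m$-complete with unary weights and $\Sig{m+1}$-complete with binary weights. Both versions are PSPACE-complete when $m$ is part of the input. All of this holds even if profits equal weights.
\end{thm}
\begin{proof}
The final test is polynomial for unary weights, by dynamic programming, and in NP for binary weights. This gives the upper bounds. Let $\F$ be an upward closed $\exists$-family over $P$, with $(H,k)$ from Lemma~\ref{lem:vc}.

\emph{Unary weights.} The attacker is the builder and $r=m$. Apply Lemma~\ref{lem:items} with the multiplicities $q_v$ of Section~\ref{sec:tools} and $k+1$ items per edge. An attack on at most $k$ items leaves an item of every edge. It therefore wins exactly when the owners of the attacked vertex items form a cover. Property~\ref{prop:own} and Lemma~\ref{lem:rounds} apply.

\emph{Binary weights.} The defender is the builder and $r=m+1$. The rule is that $X$ must contain a set of weight $T$, and $W=|E|+|P|+1$. The last budget then lets the defender claim every free item, so this game is equivalent to UMIK with $m$ rounds. Use one counting coordinate, and coordinates $(e,1)$ and $(e,2)$ for each edge $e$.
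\begin{itemize}
\item A vertex $v$ owns $q_v$ items, with a 1 in the counting coordinate and in $(e,1)$ for each incident edge $e$.
\item An edge $e$ has $|P|+1$ items with a 1 in $(e,2)$ only, and $|P|+1$ items with a 1 in both $(e,1)$ and $(e,2)$.
\item $T$ has $k$ in the counting coordinate, 2 in each $(e,1)$ and 1 in each $(e,2)$.
\end{itemize}
A set of weight $T$ has $k$ vertex items and one item of each edge. So the owners of its vertex items form a $k$-cover, and (R1) follows because $\F$ is upward closed. Conversely, every $k$-cover can be completed to weight $T$ by one item of each edge. All items outside $P$ can be chosen outside $Y$, which gives (R2).
\end{proof}

\section{The Max-Flow Interdiction Problem with Fortification}\label{sec:flow}

\problem{Unit-Capacity Multi-level Flow Interdiction (UMFI)}
{A simple directed or undirected graph with unit capacities, terminals $s,t$, a goal $\bar K$ and budgets $b_1,\dots,b_m$. The elements are the arcs (or edges). The defender wins if the surviving graph carries an $s$--$t$ flow of value $\bar K$.}
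{Does the first player have a winning strategy?}

For $m=1$ the problem is polynomial: an optimal attack deletes arcs of a minimum cut. For $m\ge2$ we let the defender be the builder, with $r=m-1$. The rule is the outcome under an optimal last attack.

\subsection{Switch networks}

A \emph{switch network} is a digraph with terminals $s,t$ and two kinds of arcs. \emph{Links} have positive integer weights. \emph{Switches} $\sigma=(u_\sigma,v_\sigma)$ are node-disjoint and avoid the terminals, and $\sigma$ is the only arc leaving $u_\sigma$. Let $\Sigma$ be the set of switches.

Fix integers $\omega$ and $\bar K$. A set $F\subseteq\Sigma$ is \emph{safe} if a flow of value $\bar K$ exists after deleting $\Sigma\setminus F$ and any links of total weight at most $\omega$. Here switches have capacity 1 and links have infinite capacity. For a node set $S$ containing $s$ but not $t$, let $w(S)$ be the weight of the links leaving $S$, and $f(S)$ the number of switches of $F$ leaving $S$. By the max-flow min-cut theorem, $F$ is unsafe exactly when some $S$ has $w(S)\le\omega$ and $f(S)<\bar K$.

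\begin{lem}\label{lem:expand}
Given a switch network and integers $\omega,\bar K,W,p$, with all numbers in unary, one can construct in polynomial time a budget $b$ and a simple unit-capacity graph containing $\Sigma$, directed or undirected as desired, with the following property. Let $X,Y$ be disjoint arc sets with $|X|\le W$ and $|Y|\le p$. The flow can be brought below $\bar K$ by deleting $Y$ and at most $b$ further arcs outside $X$ if and only if $X\cap\Sigma$ is unsafe.
\end{lem}
\begin{proof}
We start with the directed case. Set $\mu=p+|\Sigma|+\bar K$ and $b=\omega\mu+|\Sigma|$. Replace each link of weight $c$ by $c\mu$ internally disjoint paths of $W+1$ arcs. Every such path has an arc outside $X$. So the attacker can delete all switches outside $X$ and destroy all paths of any links of total weight at most $\omega$. This wins if $X\cap\Sigma$ is unsafe.

Conversely, suppose that fewer than $\bar K$ arcs of some cut survive. Then the cut has fewer than $p+b+\bar K=(\omega+1)\mu$ arcs in all. Its restriction $S$ to the original nodes has $w(S)\le\omega$. Since the arcs of $X$ survive, $f(S)<\bar K$.

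For the undirected case, first replace each link $(x,y)$ by three undirected links $xy$, $xt$, $sy$ of the same weight, discarding loops. Three of them cross $S$ if $x\in S$ and $y\notin S$, and exactly one crosses otherwise. The weight crossing $S$ is thus $w_0+2w(S)$, where $w_0$ is the original total weight. Replace $\omega$ by $w_0+2\omega$.

An undirected switch also crosses $S$ when $v_\sigma\in S$ and $u_\sigma\notin S$. Adding all such $u_\sigma$ to $S$ removes these crossings and increases neither $w(S)$ nor $f(S)$. Hence the cut criterion for safety is unchanged, and the first argument applies.
\end{proof}

We always use this lemma with $p=|P|$ and $b_m=b$. It then suffices to realise families with the rule ``$X\cap\Sigma$ is safe''.

\subsection{Connectivity}

Given a graph $H$ with $M$ edges, define a switch network $\mathcal N(H)$ as follows.
\begin{itemize}
\item Each vertex $v$ of $H$ owns $q_v$ switches. Each switch $\sigma$ has a link $(v_\sigma,t)$ of weight $M$.
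\item Each edge $c$ of $H$ is a node, with a link $(s,c)$ of weight 1.
\item There is a link $(c,u_\sigma)$ of weight $M$ whenever an endpoint of $c$ owns $\sigma$.
\end{itemize}

\begin{thm}\label{thm:conn}
For every fixed $m\ge2$, UMFI with $\bar K=1$ is $\Sig{m-1}$-complete on directed and on undirected graphs. It is PSPACE-complete when $m$ is part of the input.
\end{thm}
\begin{proof}
The last round is decided by a minimum cut computation in which fortified arcs have infinite capacity. This gives membership. For hardness, use $\mathcal N(H)$ with $\omega=M-1$. Only the links $(s,c)$ can be deleted, and all but any one of them can be. So $F$ is safe exactly when its owners cover every edge of $H$. Apply Property~\ref{prop:own} and Lemmas~\ref{lem:rounds} and~\ref{lem:expand}.
\end{proof}

\subsection{Unit capacities}

We now realise an upward closed $\exists\forall$-family $\F$ over $P$. The sets $\alpha\subseteq Z$ that are not good form an $\exists$-family. Apply Lemma~\ref{lem:vc} to it, obtaining $(H,k)$. Set $h=2(N-k)\ge4$ and $\kappa=\binom h2-1$.

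Build a graph $\Gamma$ with two vertices $v',v''$ and an edge $e_v=v'v''$ for each vertex $v$ of $H$. For distinct non-adjacent $u,v$ in $H$, add all four edges between $\{u',u''\}$ and $\{v',v''\}$. The $h$-cliques of $\Gamma$ are exactly the doubled complements of the $k$-covers of $H$.

Partition the edges of $\Gamma$ into \emph{groups}: a pair $\{e_z,e_{\bar z}\}$ for each $z\in Z$, and singletons otherwise. Add isolated edges, as singleton groups, until the number $W$ of groups exceeds $\kappa+|P|$. A \emph{selection} consists of one edge from each group. It encodes the set $\alpha=\{z\in Z: e_{\bar z}\text{ is selected}\}$. It contains the clique of a $k$-cover $S$ exactly when $S\cap Z=\alpha$. Hence \emph{a selection has no $h$-clique if and only if it encodes a good set}.

The switch network extends the clique construction of~\cite{BCCH,Wood} by a layer of group nodes.
\begin{itemize}
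\item Set $\omega=h\kappa$ and $\bar K=W-\kappa$, so that $1\le\bar K<W$.
\item For $z\in P$, the edge $e_{\bar z}$ has one switch, identified with $z$. Every other edge of $\Gamma$ has $|P|+1$ switches.
\item Each group $g$ is a node, with a link $(s,g)$ of weight $h$.
\item Each vertex $i$ of $\Gamma$ is a node, with a link $(i,t)$ of weight $\kappa$.
\item A switch $\sigma$ of an edge $ij\in g$ has links $(g,u_\sigma)$, $(v_\sigma,i)$ and $(v_\sigma,j)$, of weight $\omega+1$.
\end{itemize}

\begin{prop}\label{prop:sel}
A set $F$ of at most $W$ switches is safe if and only if it has exactly one switch in each group and the corresponding selection has no $h$-clique.
\end{prop}
\begin{proof}
Only group links and vertex links can be deleted. A switch is \emph{killed} if the link of its group is deleted, or if the links of both endpoints of its edge are. The maximum flow equals the number of switches of $F$ that are not killed.

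Let $F$ be safe. Any $\kappa$ group links can be deleted, so any $\bar K$ groups together contain at least $\bar K$ switches of $F$. Suppose a group contains none. Then one of the $\bar K$ least occupied groups contains at least two, and so does each of the other $\kappa$ groups. This gives $|F|\ge\bar K+2\kappa>W$, which is impossible. So each group contains exactly one switch of $F$. If the selection had an $h$-clique, deleting its $h$ vertex links would kill $\kappa+1$ switches and leave a flow of $\bar K-1$.

Conversely, let $F$ be as stated. Suppose $a$ group links and $j$ vertex links are deleted, with $ah+j\kappa\le h\kappa$. If $j=h$, then $a=0$, and at most $\kappa$ switches of $F$ are killed because there is no $h$-clique. If $j<h$, the number killed is at most
\[
a+\binom j2\le\frac{(h-j)\kappa}{h}+\binom j2<\frac{(h-j)(h-1)}2+\frac{j(h-1)}2=\kappa+1.
\]
In both cases a flow of at least $W-\kappa=\bar K$ remains.
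\end{proof}

\begin{thm}\label{thm:flow}
For every fixed $m\ge2$, UMFI is $\Sig m$-complete on directed and on undirected graphs.
\end{thm}
\begin{proof}
Membership is clear. By Property~\ref{prop:sel}, a winning $X$ with $|X|\le W$ encodes a good $\alpha$, and $X\cap P=\alpha\cap P\in\F$. This is (R1). For (R2), extend $A$ to a good $\alpha$, and take a switch outside $Y$ for each edge of its selection. Lemma~\ref{lem:rounds} with $r=m-1$ gives $\Sig m$-hardness.
\end{proof}

Thus adding one fortification round takes this problem from P to the second level. The undirected case $m=2$ is the unit-cost decision version of $(p,q)$-$s$-$t$-Connectivity Preservation~\cite{HLMZ}, which is therefore $\Sig2$-complete.

\section{The Shortest Path Interdiction Problem with Fortification}\label{sec:sp}

\problem{Unit-Length Multi-level Shortest Path Interdiction (UMSPI)}
{A simple directed or undirected graph with unit lengths, terminals $s,t$, a goal $\bar K\ge1$ and budgets $b_1,\dots,b_m$. The elements are the arcs (or edges). The defender wins if the surviving $s$--$t$ distance is at most $\bar K$.}
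{Does the first player have a winning strategy?}

The \emph{value} of an instance is the final distance under optimal play. For a constant $\gamma>1$, $\gamma$-UMSPI is the same problem under the promise that the value is at most $\bar K$ or at least $\gamma\bar K$. Its hardness implies that of approximating the value within any factor below $\gamma$.

Suppose that one graph and one $W$ realise a family for every goal in $[\bar K,\gamma\bar K)$. The budgets of Lemma~\ref{lem:rounds} do not depend on the goal, so the same player wins for all these goals. The instance produced then satisfies the promise.

\subsection{Completeness with unit costs and unit lengths}

We adapt to fortification the approach through tripartite vertex covers used for one round in~\cite{Khachiyan}.

\begin{thm}\label{thm:sp}
For every fixed $m\ge1$, UMSPI is $\Sig m$-complete. Moreover, $\gamma$-UMSPI is $\Sig m$-hard for every $\gamma<2$ on acyclic digraphs, and for every $\gamma<3/2$ on undirected graphs. When $m$ is part of the input, the same statements hold with PSPACE in place of $\Sig m$.
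\end{thm}
\begin{proof}
Membership is clear. The attacker is the builder and $r=m$. Take $(H,k)$ as in Property~\ref{prop:own}. Each vertex $x$ of $H$ owns the $q_x$ arcs of a path from $x^-$ to $x^+$. A \emph{connector} of length $\ell$ consists of $k+1$ internally disjoint paths of $\ell$ arcs, so it survives any attack on $k$ arcs. Let $u,v,w$ range over the vertices of colours $1,2,3$, and let $\lambda\ge2$ be an integer. Add connectors with the following lengths.
\begin{center}
\begin{tabular}{lcc}
\toprule
Connector & Directed & Undirected\\
\midrule
$s\to u^-$ and $w^+\to t$ & 2 & 2\\
$s\to v^-$ and $v^+\to t$ & $4\lambda$ & $3\lambda$\\
$u^+\to v^-$ and $v^+\to w^-$, for edges $uv$ and $vw$ & 2 & $\lambda$\\
$u^+\to w^-$, for edges $uw$ & $4\lambda$ & $4\lambda$\\
\bottomrule
\end{tabular}
\end{center}
Consider an attack on at most $k$ arcs, and call a vertex \emph{hit} if it owns an attacked arc. If some edge of $H$ has no hit endpoint, the route through both endpoints has length at most $\bar K:=4\lambda+2|P|+6$.

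Suppose that the hit vertices form a cover. In the directed case, every surviving route is of the form $s,v^-,v^+,t$ and has length at least $8\lambda$. In the undirected case, assign potential 0 to $s$, potential $6\lambda$ to $t$, and the following multiples of $\lambda$ to the other nodes.
\begin{center}
\begin{tabular}{lcccccc}
\toprule
& $u^-$ & $u^+$ & $v^-$ & $v^+$ & $w^-$ & $w^+$\\
\midrule
not hit & 0&0&3&3&6&6\\
hit & 0&2&1&5&4&6\\
\bottomrule
\end{tabular}
\end{center}
Intact vertex paths join equal potentials. Since every edge has a hit endpoint, the potentials at the two ends of each connector differ by at most its length. So the distance is at least $6\lambda$.

Take $\lambda$ to be a sufficiently large constant multiple of $|P|+1$. Then the lower bound, $8\lambda$ or $6\lambda$, is at least $\gamma\bar K$. Property~\ref{prop:own} applies for every goal in $[\bar K,\gamma\bar K)$, and Lemma~\ref{lem:rounds} completes the proof.
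\end{proof}

\subsection{Extension to any inapproximability factor}

The next theorem assumes nothing about the structure of the one-round reduction. We force the defender to run that reduction and to fortify the graph it outputs.

\begin{thm}\label{thm:lift}
Let $\gamma>\gamma'>1$ be constants. Suppose that $\gamma$-UMSPI with one round is NP-hard on digraphs under many-one reductions. Then $\gamma'$-UMSPI on digraphs is $\Sig m$-hard for every fixed $m\ge2$, and PSPACE-hard when $m$ is part of the input.
\end{thm}
\begin{proof}
The defender is the builder and $r=m-1$. Let $\F$ be an upward closed $\exists\forall$-family over $P$. By hypothesis, we can compute from each $\alpha\subseteq Z$ a one-round instance with some budget $b_\alpha$ and goal $K_\alpha$. Its value is at most $K_\alpha$ if $\alpha$ is good, and at least $\gamma K_\alpha$ otherwise.

\emph{Normalisation.} Let $\nu$ be a polynomial bound, common to all $\alpha$, on the numbers of nodes and arcs. We may assume $b_\alpha,K_\alpha\le\nu$, since finite distances are at most $\nu$. Add $\nu-b_\alpha$ parallel arcs from source to sink and raise the budget to $\nu$. The attacker must delete these arcs to exceed $K_\alpha$, so both bounds on the value persist.

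Fix an integer $c\ge2$ with $\gamma(c-1)\ge\gamma'(c+1)$, and let $L=c\nu$. Subdivide every arc into $\lfloor L/K_\alpha\rfloor$ arcs. Pad with isolated nodes to obtain a node set common to all $\alpha$, with terminals $s',t$. Let $O$ be the set of ordered pairs of distinct nodes, and $G_\alpha\subseteq O$ the resulting arc set. With budget $\nu$, the value of $G_\alpha$ is at most $L$ if $\alpha$ is good, and at least $\gamma(L-\nu)$ otherwise.

\emph{Construction.} A polynomial-size circuit recognises the family $\{\alpha\cup G_\alpha:\alpha\subseteq Z\}$ over $Z\cup O$. Apply Lemma~\ref{lem:vc} to it, obtaining $(H,k)$, and set $W=k$. Start from $\mathcal N(H)$, and let $R$ be the total weight of its links. Put
\[
U=R+M,\qquad \omega=\nu U+R+M-1=(\nu+1)U-1.
\]
Add the common node set, identifying its sink with $t$, and the following links.
\begin{itemize}
\item A \emph{gate} $(s,s')$ of weight $\nu U+R$.
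\item For each $o=(x,y)\in O$, a link $(x,a_o)$ of weight $U$ to a new node $a_o$.
\item For each switch $\sigma$ owned by $o=(x,y)$, links $(a_o,u_\sigma)$ and $(v_\sigma,y)$ of weight $\omega+1$.
\end{itemize}
Expand the links as in the directed case of Lemma~\ref{lem:expand}, with flow goal 1. In the last round the attacker can delete all unfortified switches and destroy any links of total weight at most $\omega$. The whole attack cannot destroy links of larger total weight. A route through three links and one switch has length $\ell=3(W+1)+1$.

\emph{Analysis.} Let $X$ be the fortified set, with $|X|\le k$. Suppose its owners miss an edge $e$ of $H$. The attacker destroys the gate and the $M-1$ weight-one links other than $(s,e)$, of total weight $\omega$, and deletes the unfortified switches. Then $t$ is unreachable.

Otherwise the owners form a $k$-cover, whose intersection with $Z\cup O$ is $\alpha\cup G_\alpha$ for some $\alpha$. In particular, $o\in O$ owns a fortified switch exactly when $o\in G_\alpha$.

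If $\alpha$ is not good, the attacker deletes the unfortified switches and destroys all links of $\mathcal N(H)$, together with the links $(x,a_o)$ of an optimal attack on $G_\alpha$. The weight is at most $R+\nu U\le\omega$. Every remaining path passes the gate and then follows a path of the attacked $G_\alpha$, at length $\ell$ per arc. The distance is at least $\ell\gamma(L-\nu)$.

If $\alpha$ is good, consider any attack. If it destroys the gate, the other destroyed links weigh at most $M-1$. They all have weight one, so some link $(s,e)$ survives, and it leads through a fortified switch to $t$ at length $\ell$. If the gate survives, at most $\nu$ links of weight $U$ are destroyed, and the distance is at most $\ell(L+1)$.

Set $\bar K=\ell(L+1)$. By the choice of $c$, $\ell\gamma(L-\nu)\ge\gamma'\bar K$. So, for every goal in $[\bar K,\gamma'\bar K)$, the defender wins exactly when the owners of $X$ form a $k$-cover encoding a good $\alpha$. In that case $X\cap P=\alpha\cap P$, which gives (R1). For (R2), extend $A$ to a good $\alpha$, take a $k$-cover encoding it, and choose its switches outside $Y$. Lemma~\ref{lem:rounds} applies.
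\end{proof}

Lee~\cite{Lee} proved that, under the Unique Games Conjecture, the hypothesis of Theorem~\ref{thm:lift} holds for every constant $\gamma$. (His Section~1.1 covers arc deletion in digraphs, and his Section~2 removes weights and lengths.)

\begin{cor}
Under the Unique Games Conjecture, for every fixed $m\ge1$, the value of UMSPI on digraphs is $\Sig m$-hard to approximate within any constant factor.
\end{cor}

\section{Multi-level Critical Node Problem with unit weights on trees}\label{sec:mcn}

\problem{Unitary Multi-level Critical Node (UMCN)}
{An undirected graph, budgets $\Omega,\Phi,\Lambda$ and a goal $\bar K$. The defender vaccinates at most $\Omega$ vertices. The attacker infects at most $\Phi$ unvaccinated vertices. The defender protects at most $\Lambda$ vertices not directly infected. The infection then spreads along edges to vertices that are neither vaccinated nor protected.}
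{Can the defender ensure that at least $\bar K$ vertices are saved, that is, not infected?}

This problem is $\Sig3$-complete on general graphs~\cite{BCCH}. On trees its last stage is polynomial~\cite{Nabli}, so it lies in $\Sig2$. We prove the matching lower bound.

Take a sentence $\exists x\forall y\,\varphi(x,y)$ with $x\in\{0,1\}^n$. Let $|P|=2n$, and let $x(A)$ be the incidence vector of $A\subseteq P$ on the first $n$ elements. Apply Lemma~\ref{lem:vc} to $\{A\subseteq P:\exists y\,\neg\varphi(x(A),y)\}$, and put $\kappa=k-n$. Apply Lemma~\ref{lem:items} to $H$ with one item per vertex and one per edge, obtaining polynomially bounded weights $w_i$ and target $T$. Deleting a set of vertex items destroys all sets of weight $T$ exactly when it is a cover. Hence the sentence is true if and only if:
\begin{quote}
$(*)$ There is an $n$-set $A\subseteq P$ such that, for every $\kappa$-set $S\subseteq V(H)\setminus P$, the items outside $A\cup S$ contain a set of weight $T$.
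\end{quote}

We build a tree with special vertices, called \emph{hubs}, of three types.
\begin{itemize}
\item Each item $i$ has a centre $c_i$ and $w_i$ \emph{legs}. A leg is a path of $L$ new vertices. One end is adjacent to $c_i$ and the other to a new hub of type 2.
\item Each vertex item $i$ also has a hub $h_i$, adjacent to $c_i$ and to a new hub of type 2. The hub $h_i$ has type 1 if $i\in P$, and type 3 otherwise.
\item A path through one type-2 hub of each item joins these gadgets into a tree.
\item Each hub of type $j$ receives $Q_j$ pendant leaves.
\end{itemize}
Let $n_j$ be the number of hubs of type $j$. Then $n_1=2n$ and $n_3=N-2n>\kappa$. Set
\[
\Omega=n,\qquad \Phi=n+n_2+\kappa,\qquad \Lambda=n_3-\kappa+T.
\]
Let $\eta$ be the number of centres and hubs plus $\Omega+\Phi+\Lambda$, and let $L=2\eta+2$. There are $J=L\sum_iw_i\ge LT$ leg vertices. Finally set
\[
Q_3=J+\eta+1,\quad Q_2=(n_3+1)Q_3,\quad Q_1=(n_2+1)Q_2,\quad \bar K=nQ_1+(n_3-\kappa)Q_3+LT.
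\]
The tree has polynomial size. A leaf of an infected hub is saved only if it is itself vaccinated or protected. Therefore
\begin{equation}\label{eq:saved}
\text{saved vertices}\ \le\sum_{\text{saved hubs}}Q_{\text{type}}\ +\ \text{saved leg vertices}\ +\ \eta.
\end{equation}

\begin{prop}\label{prop:tiers}
The defender loses unless the vaccinated set consists of $n$ hubs of type 1. After such a vaccination, the attacker loses unless the directly infected set consists of the other $n$ hubs of type 1, all hubs of type 2, and $\kappa$ hubs of type 3.
\end{prop}
\begin{proof}
If fewer than $n$ hubs of type 1 are vaccinated, the attacker infects $n+1$ of the others. By~\eqref{eq:saved}, at most $(n-1)Q_1+n_2Q_2+n_3Q_3+J+\eta<nQ_1$ vertices are saved.

Now let $n$ such hubs be vaccinated. If an unvaccinated hub of type 1 or 2 is not directly infected, protecting it saves at least $nQ_1+Q_2-\Phi$ vertices in total. If fewer than $\kappa$ hubs of type 3 are directly infected, protecting $n_3-\kappa+1$ of the others saves at least $nQ_1+(n_3-\kappa+1)Q_3-\Phi$. Both numbers are at least $\bar K$, because $Q_3-\Phi\ge LT$. Avoiding both cases uses the whole budget $\Phi$.
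\end{proof}

After such moves, call item $i$ \emph{available} if it is an edge item or if $h_i$ is not directly infected.

\begin{prop}\label{prop:legs}
After the moves of Property~\ref{prop:tiers}, the defender can reach $\bar K$ if and only if some set of available items has weight $T$.
\end{prop}
\begin{proof}
Given such a set, protect the $n_3-\kappa$ remaining hubs of type 3. For each item of the set, protect on each leg the vertex next to its hub. This uses $\Lambda$ protections and saves all these legs. The total is at least $\bar K$.

Conversely, suppose $\bar K$ is reached. Each remaining hub of type 3 has an infected neighbour. By~\eqref{eq:saved} and $Q_3>J+\eta$, all of them must be protected. At most $T$ protections remain, and by~\eqref{eq:saved} at least $LT-\eta>LT-L/2$ leg vertices are saved.

Let $\lambda_i$ count the protected vertices among $c_i$ and the legs of $i$. A leg with no protected vertex is entirely infected. So if $\lambda_i=0$, no leg vertex of $i$ is saved. If $\lambda_i\ge1$, there are three cases.
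\begin{itemize}
\item If $c_i$ is protected, at most $L(\lambda_i-1)$ leg vertices of $i$ are saved.
\item If $c_i$ is infected, a leg with one protected vertex saves only that vertex, and a leg with more saves at most $L$. The total is at most $L\lambda_i/2$.
\item If $c_i$ is saved but not protected, then $i$ is available and every leg has a protected vertex. So $\lambda_i\ge w_i$, and at most $Lw_i$ leg vertices are saved.
\end{itemize}
Thus item $i$ saves at most $L\lambda_i$ leg vertices. It saves at most $L\lambda_i-L/2$ unless $\lambda_i=0$, or $i$ is available and $\lambda_i=w_i$. Since $\sum_i\lambda_i\le T$ and more than $LT-L/2$ are saved, every item is of one of these two kinds, and $\sum_i\lambda_i=T$.
\end{proof}

\begin{thm}
UMCN is $\Sig2$-complete on trees.
\end{thm}
\begin{proof}
Let $A$ index the unvaccinated hubs of type 1, and $S$ the directly infected hubs of type 3. By Properties~\ref{prop:tiers} and~\ref{prop:legs}, the defender wins exactly when $(*)$ holds.
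\end{proof}

\section{Conclusion}

With unit costs, writing the knapsack data in unary lowers the complexity by exactly one level. The flow, path and power grid games are hard for the highest level that their number of rounds allows, with unit capacities, lengths and demands respectively. The exception is one-round unit-capacity flow interdiction, which is polynomial. Connectivity sits one level lower. The unit-weight critical node game is also one level lower on trees than on general graphs.

Some questions are not settled here. Our unconditional inapproximability factors for shortest paths are $2-\varepsilon$ for digraphs and $3/2-\varepsilon$ for undirected graphs. Theorem~\ref{thm:lift} reduces any improvement for digraphs to the one-round problem, but we have no undirected analogue. We also leave open the question in~\cite{BCCH} about multi-round knapsack games with unit weights or profits and arbitrary costs at the higher levels.

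\appendix
\section{The Multi-level Electric Power Grid Fortification Problem}\label{sec:grid}

We use the model of~\cite[Appendix B]{BCCH}. The flow on a surviving line is the difference of the phase angles at its ends, divided by its reactance. Flows are subject to line capacities, and generators to capacity and ramping bounds. At each bus, generation plus net inflow plus uncovered demand equals demand. The defender minimises the total uncovered demand, which is a linear program.

\problem{Unitary Multi-level Power Grid Fortification (UMPGF)}
{A power grid, a goal $\bar K$ and budgets $b_1,\dots,b_m$. The elements are the lines. The defender wins if the minimum uncovered demand is at most $\bar K$.}
{Does the first player have a winning strategy?}

Our instances have one generator, at a bus $g$. Every other bus has demand 1, and every reactance is 1. If $\Delta$ is the total demand, the generator can produce any amount in $[0,\Delta]$ and each line has capacity $\Delta$.

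\begin{prop}
In such a grid, the minimum uncovered demand is the number of buses disconnected from $g$.
\end{prop}
\begin{proof}
Summing the balance equations over a component without $g$ shows that its whole demand is uncovered. In the component of $g$, let the generator supply the total demand. The Laplacian system for the angles then has a solution. The resulting flow is acyclic, since it runs from higher to lower angles, so no line carries more than $\Delta$.
\end{proof}

\begin{thm}
For every fixed $m\ge1$, UMPGF is $\Sig m$-complete, even with one generator, unit demands and unit reactances. It is PSPACE-complete when $m$ is part of the input.
\end{thm}
\begin{proof}
Membership follows from linear programming. The attacker is the builder and $r=m$. Let $\F$ be an upward closed $\exists$-family over $P$, with $(H,k)$ from Lemma~\ref{lem:vc}. Let $\bar H$ be the complement of $H$, with $\bar M$ edges. Set
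\[
d=2N^2,\qquad W=dk+2\bar M-2\binom{N-k}2\ \ge\ k>|P|.
\]
A \emph{cable} is a path of $|P|+2$ lines through new interior buses. The grid is built as follows.
\begin{itemize}
\item Each vertex $v$ of $H$ is a bus. Each edge of $\bar H$ is a cable.
\item Join $g$ to $v$ by $d+\deg_{\bar H}(v)$ cables. If $v\in P$, shorten one of them to a single line, identified with $v$.
\item Choose $Q$ larger than $W+1$ and than the number of interior buses. Extend each $v$ to a clique of $Q$ buses, using new buses. Set $\bar K=kQ-1$.
\end{itemize}
Deleting at most $W$ lines cannot split a clique. So such an attack wins exactly when it disconnects at least $k$ vertices of $H$ from $g$. For $S\subseteq V(H)$, the number of cables joining $S$ to $g$ or to $V(H)\setminus S$ is
\[
c(S)=d|S|+2\bar M-2\,\bar e(V(H)\setminus S),
\]
where $\bar e$ counts induced edges of $\bar H$. The last two terms have a non-negative sum, and $d>2\bar M$. So $c(S)>W$ if $|S|>k$. If $|S|=k$, then $c(S)\ge W$, with equality exactly when $V(H)\setminus S$ is a clique of $\bar H$, that is, when $S$ is a $k$-cover of $H$.

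A winning attack $X$ with $|X|\le W$ hits all $c(S)$ cables of the disconnected set $S$. Hence $S$ is a $k$-cover and $S\cap P\subseteq X$. Since $\F$ is upward closed, this gives (R1). For (R2), take a $k$-cover $S$ with $S\cap P=A$, and delete one line outside $Y$ from each of its $W$ cables. This is possible because the shortened cables involved are exactly the elements of $A$, and all others have more than $|P|$ lines. Lemma~\ref{lem:rounds} completes the proof.
\end{proof}

\end{document}
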